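\documentclass{scrartcl}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}

\title{A short proof of the Hopper--Pollack theorem on digitally delicate primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ii}{\mathcal{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\begin{abstract}\noindent
Hopper and Pollack showed that, in any fixed base, a positive proportion of primes cannot be turned into another prime by altering one digit and attaching boundedly many digits at either end. We give a short proof of their theorem in its full form. Two elementary arguments of a few lines each replace Stewart's bound for the largest prime factor of $a^p-1$, the Erd\H{o}s--Romanoff theorem, and the second moment calculation.
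\end{abstract}

\section{Introduction}
Motivated by a question on primality testing, Tao \cite{tao} established the following result.

\begin{theorem}[Tao]\label{thm:tao}
For each integer $K\ge2$ there is a $c_K>0$ such that, when $N$ is large, at least $c_KN/\log N$ primes $p\in[N,(1+1/K)N]$ make all of the numbers
\[
|kp+ja^i|\qquad(1\le a,|j|,k\le K,\quad 0\le i\le K\log N)
\]
composite.
\end{theorem}

In particular, a positive proportion of primes are \emph{digitally delicate} in a given base: changing any one digit produces a composite number. That there are infinitely many such primes in base $10$ goes back to Erd\H{o}s \cite{erdos79}.

Tao proposed allowing a further shift of size $O(N)$. This was carried out by Hopper and Pollack \cite{HP}, and essentially the same statement appears in a contemporaneous preprint of X.-G.~Sun \cite{sun}. The purpose of this note is to give it a simpler proof.

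\begin{theorem}[Hopper--Pollack]\label{thm:main}
For each integer $K\ge2$ there are constants $c_K>0$ and $N_K$ with the following property. Suppose that $N\ge N_K$ and that $\Ss_N$ is any set of at most $K$ integers in $[-KN,KN]$. Then for at least $c_KN/\log N$ primes $p\in[N,(1+1/K)N]$, each of the numbers
\[
|kp+ja^i+s|\qquad(1\le a,|j|,k\le K,\quad 0\le i\le K\log N,\quad s\in\Ss_N),
\]
with $a,i,j,k$ integers, is composite or equal to $p$.
\end{theorem}

\begin{corollary}
Fix a base $a\ge2$ and an integer $t\ge0$. For a positive proportion of primes $p$, every number obtained by altering one digit of $p$ and attaching at most $t$ digits at each end is composite or equal to $p$.
\end{corollary}

Indeed, if $p$ has $n+1$ digits, these numbers have the form $a^wp+ja^i+(ua^{n+1+w}+v)$, with $0\le w\le t$, $0\le u,v<a^t$, $1\le|j|<a$ and $0\le i\le n+t$. So it suffices to apply the theorem with $N=a^n$ and with $K$ large in terms of $a$ and $t$.

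Like \cite{HP} and \cite{sun}, we follow Tao's plan. One restricts $p$ to a class $b\bmod W$ that supplies a small factor of $kp+ja^i+s$ for most exponents $i$, and one treats the other exponents with a sieve. We use the sieve in its textbook form (see \cite[Theorem 3.13]{MV} or \cite[Theorem A.1]{tao}).

\begin{lemma}[Selberg's sieve]\label{lem:sieve}
Let $y\ge4$. For each prime $p<\sqrt y$, exclude $\nu(p)$ residue classes modulo $p$, where $\nu(2)\le1$ and $\nu(p)\le2$. The number of integers in $[0,y]$ lying in no excluded class is at most an absolute constant times
\[
\frac{y}{(\log y)^2}\prod_{p<\sqrt y}\Bigl(1-\frac{\nu(p)}p\Bigr)\Bigl(1-\frac1p\Bigr)^{-2}.
\]
\end{lemma}

Put $f(h)=\prod_{p\mid h}(1-1/p)^{-1}$ for $h\ne0$. The sieve introduces the factors $f(W)$ and $f(ja^i+s)$, and the work lies in controlling them. We simplify the treatment of both.

To bound $f(W)$, one needs prime factors of $a^r-1$ that are much larger than the prime exponent $r$. Hopper and Pollack get these from a theorem of Stewart \cite{stewart}, which rests on linear forms in logarithms. Tao and Sun get them from Brun's theorem on prime pairs. We observe that it is enough to take $r\equiv1\pmod{M!}$ with $M$ large.

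To handle $f(ja^i+s)$, both \cite{HP} and \cite{sun} estimate its second moment by expanding over squarefree moduli $d$. This calls for a weighted form of Romanoff's theorem \cite{romanoff} on multiplicative orders modulo $d$, which Hopper and Pollack quote from Erd\H{o}s \cite{erdos51}. We estimate the first moment directly, using $f(h)\ll1+\sum_{p\mid h}(\log p)/p$. Only prime moduli then occur, and the trivial bound $a^n-1<a^n$ suffices to finish. This passage to prime moduli is not new: it appears in Radomskii's work on Romanoff's theorem \cite[Theorem 1.1]{radomskii} (compare Maynard \cite[Lemma 8.1]{maynard}). The series \eqref{eq:series} below is also known to converge \cite{MRS}. We prove both facts here.

Besides Lemma \ref{lem:sieve}, we quote only the following classical results, which the earlier proofs also require.
\begin{itemize}
\item Mertens' bound: $\prod_{p\le x}(1-1/p)^{-1}\ll\log x$ for $x\ge2$.
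\item The prime number theorem for a fixed reduced class modulo $d$: the class contains $(1+o(1))x/(\phi(d)\log x)$ primes up to $x$. In particular, the sum of the reciprocals of its primes diverges.
\end{itemize}

For other developments of Tao's method, see \cite{pan} and \cite{FS}.

\subsection*{Notation}
The letters $p,q,r$ are reserved for primes. When $p\nmid a$, the order of $a$ modulo $p$ is written $\ell_a(p)$. Throughout, $L=K\log N$, and $M\ge K$ is an integer that will eventually be fixed in terms of $K$. We take $N$ large in terms of $K$ and $M$. Constants implied by $\ll$ and $O(\cdot)$ \textbf{depend at most on $K$}, and never on $M$, $N$ or $\Ss_N$.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Choosing a progression}
The primes dividing $W$ will come from the next lemma.

\begin{lemma}\label{lem:factor}
Let $2\le a\le M$, and let $r\equiv1\pmod{M!}$ be prime. Every prime $q$ dividing $1+a+\dots+a^{r-1}$ satisfies $\ell_a(q)=r$ and $q>Mr$.
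\end{lemma}

\begin{proof}
We have $a^r\equiv1\pmod q$. If $a\equiv1\pmod q$, then the sum is congruent to $r$, so $r=q$ divides $a-1$. This is impossible because $r>M\ge a$. Hence $\ell_a(q)=r$, and $q=nr+1$ for some $n\ge1$. If $n<M$, then $r\equiv1\pmod{n+1}$, so $n+1$ divides $q$, although $1<n+1<q$. Thus $n\ge M$.
\end{proof}

We may enlarge $\Ss_N$ to have exactly $K$ elements. We may also ignore $a=1$, which gives the same numbers as $a=2$, $i=0$. Call each of the remaining $T=2K^3(K-1)$ quadruples $\tau=(a,j,k,s)$ a \emph{pattern}. When the pattern is understood, write
\[
h_i=ja^i+s.
\]

Go through the patterns one at a time, in nondecreasing order of $a$. For each $\tau$, run through the primes $r\equiv1\pmod{M!}$ that exceed all primes selected for earlier patterns, and stop as soon as they form a set $\Rr_\tau$ with
\begin{equation}\label{eq:mass}
M\le\sum_{r\in\Rr_\tau}\frac1r\le M+1.
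\end{equation}
For each $r\in\Rr_\tau$, also select the least prime factor $q_r$ of $1+a+\dots+a^{r-1}$.

By Lemma \ref{lem:factor}, the $q_r$ are distinct. Within a pattern this is because $\ell_a(q_r)=r$, and between patterns it is because $q_r>r$. Let $W$ be the product of all the $q_r$. Only the bases $a$ entered the construction, so $W$ depends on $K$ and $M$ alone. Since $q_r>Mr$, we get from \eqref{eq:mass} that
\begin{equation}\label{eq:W}
f(W)\le\exp\Bigl(\sum_{q\mid W}\frac2q\Bigr)\le\exp\Bigl(\frac{2T(M+1)}M\Bigr)\le e^{4T}\ll1.
\end{equation}

We choose $b$ as in \cite{HP,sun}. Let $r\in\Rr_\tau$. The prime $q_r>K$ divides neither $k$ nor $h_1-h_0=j(a-1)$, so $q_r\nmid h_{e_r}$ for some $e_r\in\{0,1\}$. The Chinese remainder theorem gives an integer $b\in[0,W)$, coprime to $W$, with $kb+h_{e_r}\equiv0\pmod{q_r}$ for every $\tau$ and every $r\in\Rr_\tau$. As $a^r\equiv1\pmod{q_r}$,
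\begin{equation}\label{eq:cover}
q_r\mid km+h_i\qquad\text{whenever $m\equiv b\pmod W$ and $i\equiv e_r\pmod r$.}
\end{equation}

Let $\Ii_\tau$ be the set of integers $i\in[0,L]$ such that $h_i\ne0$ and $i\not\equiv e_r\pmod r$ for all $r\in\Rr_\tau$. Once $L\ge\prod_{r\in\Rr_\tau}r$, the Chinese remainder theorem and \eqref{eq:mass} give
\begin{equation}\label{eq:few}
\#\Ii_\tau\le2L\prod_{r\in\Rr_\tau}\Bigl(1-\frac1r\Bigr)\le2e^{-M}L.
\end{equation}

\subsection{Reduction to a sum over exponents}
Call a prime $m\in[N,(1+1/K)N]$ a \emph{candidate} if $m\equiv b\pmod W$ and $|km+h_i|>\sqrt N$ for all patterns and all $0\le i\le L$. The last condition rules out only $O(\sqrt N\log N)$ integers. By the prime number theorem for progressions, there are therefore at least
\begin{equation}\label{eq:candidates}
\frac{N}{2KW\log N}
\end{equation}
candidates when $N$ is large. This is uniform in $\Ss_N$, since $b$ has fewer than $W$ possible values. We also assume that $\sqrt N\ge W$.

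Suppose that a candidate $m$ fails the conclusion of the theorem. Then for some $\tau$ and $i$, the number $|km+h_i|$ is a prime, different from $m$ and greater than $\sqrt N$. Here $h_i\ne0$, because $km$ is either $m$ or composite. Also, no $q_r$ divides $km+h_i$, because $q_r\le W\le\sqrt N$. By \eqref{eq:cover}, it follows that $i\in\Ii_\tau$.

Fix $\tau$ and $i\in\Ii_\tau$. We count the candidates that fail in this way by the usual sieve argument (compare \cite[Corollary A.2]{tao}). Write $m=Wn+b$, where $0\le n\le y:=2N/W$, and note that $\sqrt N\le y\le N$. No prime $p<\sqrt y$ divides $m(km+h_i)$. For $p\nmid2kW$, this excludes two classes of $n$ modulo $p$ if $p\nmid h_i$, and one class if $p\mid h_i$. For $p\mid2kW$ we exclude nothing. Since $1-2/p\le(1-1/p)^2$, Lemma \ref{lem:sieve} and \eqref{eq:W} show that the count is
\begin{equation}\label{eq:pairs}
\ll\frac{y}{(\log y)^2}\,f(2kW)^2f(h_i)\ll\frac{N}{W(\log N)^2}\,f(h_i).
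\end{equation}

We prove in \S\ref{sec:sum} that
\begin{equation}\label{eq:goal}
\sum_{i\in\Ii_\tau}f(h_i)\ll\sqrt{L\cdot\#\Ii_\tau}.
\end{equation}
Granting this, sum \eqref{eq:pairs} over $i\in\Ii_\tau$ and over the $T$ patterns. By \eqref{eq:few}, the number of failing candidates is
\[
\ll e^{-M/2}\frac{N}{W\log N}.
\]
The implied constant does not involve $M$, so we can fix $M$, in terms of $K$, to make this number at most half of \eqref{eq:candidates}. Theorem \ref{thm:main} follows, with $c_K=1/(4KW)$.

\subsection{Counting one prime at a time}\label{sec:sum}
It remains to prove \eqref{eq:goal}. Multiply in the factors $1+1/(p-1)$ of $f(h)$ in increasing order of $p$, and add up the successive increments. With Mertens' bound, this gives
\[
f(h)=1+\sum_{p\mid h}\frac1{p-1}\prod_{\substack{q\mid h\\ q<p}}\Bigl(1-\frac1q\Bigr)^{-1}\ll1+\sum_{p\mid h}\frac{\log p}p.
\]
Take $h=h_i$ with $i\in\Ii_\tau$, so that $1\le|h_i|\le K^{L+1}+KN$. The primes $p>L$ contribute at most $(\log|h_i|)/L\ll1$ to the last sum, and the primes $p\le K$ also contribute $O(1)$. Hence
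\begin{equation}\label{eq:linear}
\sum_{i\in\Ii_\tau}f(h_i)\ll\#\Ii_\tau+\sum_{K<p\le L}n_p\frac{\log p}p,
\qquad\text{where } n_p=\#\{i\in\Ii_\tau:p\mid h_i\}.
\end{equation}
The term $\#\Ii_\tau$ is acceptable in \eqref{eq:goal}, as $\#\Ii_\tau\le2L$.

Let $K<p\le L$, so that $p\nmid ja$ and $\ell_a(p)<L$. The exponents $i$ with $p\mid ja^i+s$ lie in a single class modulo $\ell_a(p)$. Thus $n_p\le L/\ell_a(p)+1\le2L/\ell_a(p)$. Since also $n_p\le\#\Ii_\tau$, we have
\[
n_p\le\sqrt{\frac{2L\cdot\#\Ii_\tau}{\ell_a(p)}}.
\]

Finally, $1/(p\sqrt n)\le p^{-6/5}+n^{-3}$ for every $n\ge1$: the first term suffices if $n\ge p^{2/5}$, and the second suffices otherwise. The primes with $\ell_a(p)=n$ all divide $a^n-1$, so their logarithms add up to at most $n\log a$. Therefore
\begin{equation}\label{eq:series}
\sum_{p>K}\frac{\log p}{p\sqrt{\ell_a(p)}}\le\sum_p\frac{\log p}{p^{6/5}}+\sum_{n\ge1}\frac{n\log a}{n^3}\ll1.
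\end{equation}
Inserting the last two displays into \eqref{eq:linear} proves \eqref{eq:goal}, and with it Theorem \ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{erdos51} P.~Erd\H{o}s, \emph{On some problems of Bellman and a theorem of Romanoff}, J. Chinese Math. Soc. (N.S.) \textbf{1} (1951), 409--421.

\bibitem{erdos79} P.~Erd\H{o}s, \emph{Solution to Problem 1029}, Math. Mag. \textbf{52} (1979), 180--181.

\bibitem{FS} M.~Filaseta and J.~Southwick, \emph{Primes that become composite after changing an arbitrary digit}, Math. Comp. \textbf{90} (2021), 979--993.

\bibitem{HP} J.~Hopper and P.~Pollack, \emph{Digitally delicate primes}, J. Number Theory \textbf{168} (2016), 247--256; arXiv:1510.03401.

\bibitem{maynard} J.~Maynard, \emph{Dense clusters of primes in subsets}, Compos. Math. \textbf{152} (2016), 1517--1554; arXiv:1405.2593.

\bibitem{MV} H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative number theory I: Classical theory}, Cambridge University Press, 2007.

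\bibitem{MRS} M.~R. Murty, M.~Rosen, and J.~H. Silverman, \emph{Variations on a theme of Romanoff}, Internat. J. Math. \textbf{7} (1996), 373--391.

\bibitem{pan} H.~Pan, \emph{On the number of distinct prime factors of $nj+a^hk$}, Monatsh. Math. \textbf{175} (2014), 293--305.

\bibitem{radomskii} A.~Radomskii, \emph{On Romanoff's theorem}, arXiv:2202.05043.

\bibitem{romanoff} N.~P. Romanoff, \emph{\"Uber einige S\"atze der additiven Zahlentheorie}, Math. Ann. \textbf{109} (1934), 668--678.

\bibitem{stewart} C.~L. Stewart, \emph{On divisors of Fermat, Fibonacci, Lucas, and Lehmer numbers}, Proc. London Math. Soc. (3) \textbf{35} (1977), 425--447.

\bibitem{sun} X.-G. Sun, \emph{On a problem of Terence Tao}, arXiv:1510.03944.

\bibitem{tao} T.~Tao, \emph{A remark on primality testing and decimal expansions}, J. Aust. Math. Soc. \textbf{91} (2011), 405--413; arXiv:0802.3361.

\end{thebibliography}
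\end{document}
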